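\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\widehat{d}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\wco}{\overline{\operatorname{co}}^{\,w^*}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{A quantitative extension of James's compactness Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let \(T \colon X^* \to Y\) be a bounded operator all of whose values attain their norm on a set \(F \subset B_{Y^*}\).
Gasparis proved that \(T^*F \subset X\) implies \(T^*B_{Y^*} \subset X\). We remove the assumption \(T^*F \subset X\):
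if \(T^*F\) lies within \(\ve\) of \(X\), then \(T^*B_{Y^*}\) lies within \(9\ve\) of \(X\). More generally, the distance from a
\(w^*\)-compact convex subset of \(X^{**}\) to a convex subset of \(X\) is controlled by that of any of its James boundaries.
For \(w^*\)-compact boundaries the best constant is \(3\), which sharpens Granero's quantitative Krein--\v{S}mulian theorem.
For arbitrary boundaries the best constant is \(3\) if a selective ultrafilter exists.
\end{abstract}
\maketitle

\section{Introduction}
By James's theorem \cite{J}, a bounded subset of a Banach space on which every functional attains its supremum is relatively weakly compact.
Gasparis \cite{G} gave it the following operator form. Let \(F \subset B_{Y^*}\), and let \(T \colon X^* \to Y\) be a bounded operator whose values
attain their norm on \(F\). If \(T\) is continuous from the \(w^*\) topology to the topology \(\tau_F\) of point-wise convergence on \(F\),
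then \(T\) is \((w^*,w)\) continuous. Closely related results come from Pfitzner's solution of the boundary problem \cite{Pf1}, \cite{Pf2}.

The continuity assumption in Gasparis's theorem says that \(T^*F \subset X\), and the conclusion says that \(T^*B_{Y^*} \subset X\).
One may therefore ask whether the theorem is stable. Write \(\dd(A,C) = \sup_{a \in A} \dist(a,C)\). If \(B\) is a James boundary of a
\(w^*\)-compact set \(K \subset X^{**}\), is \(\dd(\wco K, X)\) bounded by a universal multiple of \(\dd(B,X)\)?

Several cases are known. Cascales, Kalenda and Spurn\'y \cite{CKS} obtained the constant \(2\) when \(K \cap X\) is \(w^*\)-dense in \(K\),
extending the quantitative Krein theorem of \cite{FHMZ} and \cite{Gr}. Granero, Hern\'andez and Pfitzner \cite{GHP} obtained the constant \(1\) for \(K = B_{X^{**}}\).
For arbitrary \(K\) and the trivial boundary \(B=K\), Granero \cite{Gr} obtained the constant \(5\), and Granero and S\'anchez \cite{GS} replaced
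\(X\) by any convex subset of \(X\). In this last case the constant cannot be less than \(3\) (\cite{Gr}, \cite{GHM}).
We know of no earlier estimate in which both \(K\) and \(B\) are arbitrary.

Our main result is such an estimate. In operator form it reads as follows, and Gasparis's theorem is the case in which the right-hand side vanishes.
\begin{Thm} \label{MTh}
Let \(X\) and \(Y\) be real or complex Banach spaces, \(F \subset B_{Y^*}\), and \(T \colon X^* \to Y\) a bounded linear operator.
Suppose that each \(x^* \in X^*\) satisfies \(\|Tx^*\| = |y^*(Tx^*)|\) for some \(y^* \in F\). Then
\[ \dd(T^*B_{Y^*}, X) \leq 9 \, \dd(T^*F, X). \]
\end{Thm}
We deduce it from a geometric statement.
\begin{Thm} \label{BTh}
Let \(X\) be a real Banach space, \(B\) a boundary of a \(w^*\)-compact set \(K \subset X^{**}\), and \(C\) a non-empty convex subset of \(X\). Then
\[ \dd(\wco K, C) \leq 9 \, \dd(B,C). \]
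\end{Thm}
Both theorems are proved in ZFC. Concerning the constant we show the following.
\begin{Thm} \label{CTh}
In Theorems \ref{MTh} and \ref{BTh}:
\begin{enumerate}
\item If \(F\), respectively \(B\), is \(w^*\)-compact, then \(9\) can be replaced by \(3\), and by no smaller number.
\item If a selective ultrafilter exists (for instance, under the continuum hypothesis), then \(9\) can be replaced by \(3\) for all \(F\) and \(B\), and by no smaller number.
\item If every Radon probability on \(\beta\N \setminus \N\) is evasive (Definition \ref{D2}), then \(9\) cannot be replaced by a number less than \(5\).
\end{enumerate}
\end{Thm}
Part (1) closes the gap between \(3\) and \(5\) in Granero's theorem. We do not determine the best general constant in ZFC alone.
Part (3) identifies an obstacle: a ZFC proof of the constant \(3\) would produce a finitely additive probability on \(\N\) obeying a weak form of Fatou's lemma.
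The status of the hypothesis in (3) is discussed in Remark \ref{R1}.

The difficulty is a circularity in James's method. One builds a functional \(\sum_n a_n (g_n - h)\), where \(h\) must be a \(w^*\)-cluster point of \((g_n)\),
while the choice of the \(g_n\) depends on \(h\). When \(K \cap X\) is dense in \(K\), a lemma of Pryce \cite{P} removes this dependence, and that is the route of \cite{CKS}.
We instead fix the limiting process in advance, in such a way that it works for every \(K\). A selective ultrafilter does this, as we show in Section \ref{S1}.
The tool is Lemma \ref{L2}, which finds inside any boundary an analytic set still satisfying the conclusion of Simons's inequality.

In Section \ref{S2} the ultrafilter is replaced by a homomorphism \(Q \colon \ell_\infty \to L_\infty\), obtained in ZFC by diagonalizing against all
\(w^*\)-compact subsets of one fixed dual space. A selection lemma, proved by induction up to the dominating number, keeps the continuum many requirements
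compatible. A tree construction in the manner of Hagler and Johnson \cite{HJ} and Pfitzner \cite{Pf1} then connects \(Q\) with \(K\).
Section \ref{S3} contains the lower bounds.

\section{Preliminaries}
Spaces are real unless stated otherwise, \(X\) is regarded as a subspace of \(X^{**}\), and \(\N = \{0,1,2,\dots\}\).
A subset \(B\) of a non-empty \(w^*\)-compact set \(K \subset Z^*\) is a {\em boundary} of \(K\) if every element of \(Z\) attains its maximum over \(K\) at a point of \(B\).
Then \(B\) is also a boundary of \(\wco K = \wco B\), and \(S^*B\) is a boundary of \(S^*K\) for every bounded operator \(S\) with values in \(Z\).
For infinite \(A \subset \N\), we write \([A]\) for the set of its infinite subsets.

We use the following three theorems.

{\em Simons's inequality} \cite{S}. Let \((\phi_n)\) be a uniformly bounded sequence of real functions on a set \(M\), and let \(E \subset M\).
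If each \(\sum_n a_n \phi_n\) with \(a_n \geq 0\) and \(\sum_n a_n = 1\) attains its supremum over \(M\) at a point of \(E\), then
\[ \sup_E \limsup_n \phi_n \geq \inf \bigl\{ \sup_M \phi : \phi \in \co\{\phi_n : n \in \N\} \bigr\}. \]

{\em Mathias's theorem} \cite{M}. If \(\mathcal{U}\) is a selective ultrafilter and \(\mathcal{A} \subset [\N]\) is analytic, then some \(A \in \mathcal{U}\)
satisfies \([A] \subset \mathcal{A}\) or \([A] \cap \mathcal{A} = \emptyset\).

{\em Gleason's theorem} \cite{Gl}. A continuous map of a compact Hausdorff space onto an extremally disconnected compact Hausdorff space has a continuous right inverse.

For \(f, g \in \N^\N\), \(f \leq^* g\) means that \(f(n) \leq g(n)\) for all large \(n\). A subset of \(\N^\N\) is {\em bounded} if it has a \(\leq^*\)-upper bound.
Countable unions of bounded sets are bounded. The dominating number \(\mathfrak{d}\) is the least number of bounded sets covering \(\N^\N\).
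There are strictly increasing functions \(\varphi_\xi\), \(\xi < \mathfrak{d}\), with \(\varphi_\xi(n) > n\), such that every \(f \in \N^\N\) lies everywhere below one of them.

Let \(\Omega = \{0,1\}^\N\) carry its usual product probability \(\lambda\), and write \(L_p = L_p(\lambda)\).
The algebra of sets depending only on the first \(m\) coordinates is \(\mathcal{F}_m\).
The tree of finite \(0\)--\(1\) sequences is \(\mathcal{T}\). For \(\sigma \in \mathcal{T}\), the sets of extensions of \(\sigma\) in \(\mathcal{T}\) and in \(\Omega\)
are \(\mathcal{T}_\sigma\) and \(\Omega_\sigma\). Inequalities between elements of \(L_\infty\) are understood almost everywhere.

\section{Two cases with the optimal constant} \label{S1}
In this section and the next, \(X\), \(K\), \(B\) and \(C\) are as in Theorem \ref{BTh}. Replacing \(K\) by \(\wco K\), we take \(K\) convex.
We fix numbers \(\ve > \dd(B,C)\) and \(0 < d < \dd(K,C)\), there being nothing to prove if \(\dd(K,C)=0\). Our task is to bound \(d\) by a multiple of \(\ve\).

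For each \(b \in B\) choose \(x_b \in C\) with \(\|b - x_b\| < \ve\). By separation, there are \(z \in K\) and a norm-one \(\psi \in X^{***}\) such that
\(\psi(z) > \alpha + d\), where \(\alpha = \sup_C \psi\). By Goldstine's theorem, for every finite \(H \subset C\) and \(\eta > 0\) there is \(x^* \in B_{X^*}\) with
\begin{equation} \label{E1}
z(x^*) > \alpha + d \quad \text{and} \quad x^*(x) < \alpha + \eta, \ \forall \, x \in H.
\end{equation}
The first two lemmas are versions of the usual double limit construction (cf. \cite{Gr}, \cite{CKS}).
\begin{Lem} \label{L0}
If \(B\) is \(w^*\)-compact then \(d \leq 3\ve\).
\end{Lem}
\begin{proof}
The point \(z\) is the barycenter of a Radon probability \(\nu\) on \(B\). Fix \(d' < d\). We choose \(x_n^* \in B_{X^*}\) inductively and put
\(U_n = \{b \in B : b(x_n^*) > \alpha + d'\}\). Before step \(n\), we have fixed a point \(b_I \in \bigcap_{i \in I} U_i\) for each non-empty
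\(I \subset \{0, \dots, n-1\}\) for which this intersection is non-empty. By \eqref{E1}, take \(x_n^*\) with \(z(x_n^*) > \alpha + d\) and
\(x_n^*(x_{b_I}) < \alpha + 2^{-n}\) for all these \(I\).

Since \(\int b(x_n^*) \, d\nu(b) > \alpha + d\) and \(B\) is bounded, \(\inf_n \nu(U_n) > 0\). Hence some point lies in infinitely many \(U_n\), say for
\(n_0 < n_1 < \cdots\). Put \(b_k = b_{\{n_0, \dots, n_k\}}\), and let \(b \in B\) and \(h \in B_{X^*}\) be \(w^*\)-cluster points of \((b_k)\) and \((x_{n_j}^*)\).

For each \(k\) we have \(h(x_{b_k}) \leq \alpha\), so \(b_k(h) \leq \alpha + \ve\). Thus \(b(h) \leq \alpha + \ve\) and \(h(x_b) \leq \alpha + 2\ve\).
On the other hand, \(b(x_{n_j}^*) \geq \alpha + d'\) for all \(j\), which gives \(h(x_b) \geq \alpha + d' - \ve\). Therefore \(d' \leq 3\ve\).
\end{proof}
We now return to an arbitrary boundary \(B\).
\begin{Lem} \label{L1}
There are \(z_0 \in K\) and a sequence \((x_n^*)\) in \(B_{X^*}\) such that \(z_0(g - h) \geq d - \ve\) whenever
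\[ g \in \co\{x_n^* : n \in \N\} \quad \text{and} \quad h \in L := \bigcap_m \wco \{x_n^* : n \geq m\}. \]
\end{Lem}
\begin{proof}
Using \eqref{E1} and \(z \in \wco B\), choose inductively \(x_n^* \in B_{X^*}\), \(b_n \in \co B\) and \(c_n \in C\) such that
\(z(x_n^*) > \alpha + d\), \(\|b_n - c_n\| < \ve\), and
\[ x_n^*(c_k) < \alpha + 2^{-n}, \ \forall \, k < n, \qquad b_n(x_k^*) > \alpha + d, \ \forall \, k \leq n. \]
Let \(z_0\) be a \(w^*\)-cluster point of \((b_n)\). Then \(z_0(g) \geq \alpha + d\). If \(h \in L\), then \(h(c_k) \leq \alpha\), hence
\(b_k(h) \leq \alpha + \ve\), for every \(k\). So \(z_0(h) \leq \alpha + \ve\).
\end{proof}
The next lemma combines Simons's inequality with the classical observation that farthest points for a Hilbertian norm are exposed.
\begin{Lem} \label{L2}
Let \(Z\) be a separable Banach space. Every non-empty \(w^*\)-compact set \(M \subset Z^*\) has a \(w^*\)-analytic subset \(E(M)\) with the following properties.
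\begin{enumerate}
\item \(E(M)\) is contained in every boundary of \(M\).
\item If \((v_n)\) is bounded in \(Z\) and some \(f_0 \in M\) satisfies \(f_0(v_n) \geq c\) for all \(n\), then \(\sup_{f \in E(M)} \limsup_n f(v_n) \geq c\).
\end{enumerate}
\end{Lem}
\begin{proof}
Let \((e_i)\) be dense in \(B_Z\) and put \(\rho(f) = \sum_i 2^{-i} f(e_i)^2\). This function is \(w^*\)-continuous on \(M\).
Consider the pairs \((f,u) \in M \times Z\) such that \(f\) maximizes \(g \mapsto g(u) + \rho(g)\) over \(M\). They form a closed subset of the Polish space
\((M,w^*) \times Z\). Let \(E(M)\) be its projection to \(M\), an analytic set.

For such a pair put \(u' = u + 2\sum_i 2^{-i} f(e_i) e_i\). For every \(g \in M\),
\[ 0 \geq g(u) + \rho(g) - f(u) - \rho(f) = (g-f)(u') + \rho(g-f). \]
So \(f\) is the only point where \(u'\) attains its maximum over \(M\). This proves (1).

For \(t > 0\), the functions \(\phi_n(g) = t g(v_n) + \rho(g)\) and the set \(E(M)\) satisfy the hypothesis of Simons's inequality. Hence
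\[ t \sup_{f \in E(M)} \limsup_n f(v_n) + \max_M \rho \geq tc. \]
Dividing by \(t\) and letting \(t \to \infty\) gives (2).
\end{proof}
\begin{Cor} \label{C1}
If a selective ultrafilter \(\mathcal{U}\) exists then \(d \leq 3\ve\).
\end{Cor}
\begin{proof}
Take \((x_n^*)\) from Lemma \ref{L1} and let \(h\) be its \(w^*\)-limit along \(\mathcal{U}\). Define \(S \colon \ell_1 \to X^*\) by \(Sa = \sum_n a_n(x_n^* - h)\),
and put \(M = S^*K \subset \ell_\infty\). All coordinates of \(S^*z_0\) are at least \(d - \ve\). Fix \(c < d - \ve\). The family
\[ \mathcal{A} = \{A \in [\N] : \text{some } f \in E(M) \text{ satisfies } f(n) \geq c \text{ for all } n \in A\} \]
is analytic, and by Lemma \ref{L2}(2) every infinite set has a subset in \(\mathcal{A}\). Mathias's theorem therefore gives \(A \in \mathcal{U} \cap \mathcal{A}\).
Since \(E(M) \subset S^*B\), some \(b \in B\) satisfies \(b(x_n^* - h) \geq c\) for all \(n \in A\). Hence
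\(0 = \lim_{\mathcal{U}} (x_n^* - h)(x_b) \geq c - 2\ve\). Now let \(c\) tend to \(d - \ve\).
\end{proof}

\section{Proof of the main result} \label{S2}
We begin with the selection lemma.
\begin{Lem} \label{L3}
Let \(|I| \leq \mathfrak{c}\), and for each \(i \in I\) let \(R_i \subset \N^\N \times \N^\N\) be an analytic set whose first projection is unbounded.
Then there are \((\gamma_i, \mu_i) \in R_i\) and a well-ordering of \(I\) such that, for every \(i\) and every non-empty finite set \(J\) of predecessors of \(i\),
\[ \gamma_i(k) > \max_{j \in J} \mu_j(k) \quad \text{for infinitely many } k. \]
\end{Lem}
\begin{proof}
{\em Step 1: division into \(\mathfrak{d}\) classes.}
Fix \(i\) and a continuous map \(x \mapsto (\gamma^x, \mu^x)\) of \(\N^\N\) onto \(R_i\). Delete from \(\N^\N\) every basic open set \(V\) for which
\(\{\gamma^x : x \in V\}\) is bounded. What remains is a non-empty closed set \(P_i\) such that \(\{\gamma^x : x \in V\}\) is unbounded for every
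non-empty relatively open \(V \subset P_i\).

Enumerate the finite sequences of integers, giving the empty one the index \(0\). Call such a sequence \(\sigma\) a {\em node} if the set
\(P_i(\sigma)\) of its extensions in \(P_i\) is non-empty. Call \(k\) {\em free} at \(\sigma\) if \(\sup\{\gamma^x(k) : x \in P_i(\sigma)\} = \infty\).
At every node, infinitely many \(k\) are free.

By continuity, there is \(\varphi \in \N^\N\) such that the following hold for every \(n\) and every node \(\sigma\) of index at most \(n\).
\begin{itemize}
\item[(a)] There are a node \(\tau\) extending \(\sigma\), of index at most \(\varphi(n)\), and an integer \(k \in [n, \varphi(n)]\) free at \(\tau\), such that
\(\mu^x(l) \leq \varphi(n)\) for all \(l \leq n\) and \(x \in P_i(\tau)\).
\item[(b)] If \(k \leq n\) is free at \(\sigma\), there is a node \(\tau\) properly extending \(\sigma\), of index at most \(\varphi(n)\), such that
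\(\gamma^x(k) > n\) and \(\mu^x(l) \leq \varphi(n)\) for all \(l \leq n\) and \(x \in P_i(\tau)\).
\end{itemize}
Indeed, each \(n\) involves only finitely many \(\sigma\) and \(k\). Any larger function also works. Let \(I_\xi\) consist of those \(i\) for which \(\xi\) is the least
ordinal such that \(\varphi_\xi\) works. Well-order \(I\) so that \(I_\zeta\) precedes \(I_\xi\) when \(\zeta < \xi\).

Fix also an injection of \(I\) into \(\Omega\), and let \(p_m(i) \in \{0, \dots, 2^m - 1\}\) encode the first \(m\) digits of the image of \(i\).
If \(i \neq j\), then \(p_m(i) \neq p_m(j)\) for all large \(m\).

By recursion on \(\xi < \mathfrak{d}\), we shall define \((\gamma_i, \mu_i)\) for \(i \in I_\xi\), together with an increasing function \(h_\xi\) such that
\(\mu_i \leq h_\xi\) for all \(i \in I_\xi\). Fix \(\xi\), put \(\varphi = \varphi_\xi\), and write \(\varphi^p\) for its \(p\)-th iterate.

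{\em Step 2: a common scale for \(I_\xi\).}
Given \(y \in \N^\N\), define
\[ a_0 = 0, \quad a_m' = \varphi^{2^m}(a_m), \quad c_m = \max\{a_m', y(m)\}, \quad a_{m+1} = \varphi^{2^m}(c_m). \]
We claim that \(y\) can be chosen so that, whenever \(f\) is the maximum of finitely many \(h_\zeta\) with \(\zeta < \xi\),
\begin{equation} \label{E2}
c_m \geq f(a_m') \quad \text{for infinitely many } m.
\end{equation}
We have \(a_{m+1}' = \Psi_m(c_m)\), where \(\Psi_m\) is increasing and independent of \(y\). If \eqref{E2} fails for \(f\), then
\(c_{m+1} \leq f(\Psi_m(c_m))\) from some \(m_0\) on. So \(y\) is eventually below a solution of the recursion \(u_{m+1} = f(\Psi_m(u_m))\), \(m \geq m_0\).
There are only countably many choices of \(m_0\) and \(u_{m_0}\), so the \(y\) for which \eqref{E2} fails for this \(f\) form a bounded set.
Since there are fewer than \(\mathfrak{d}\) functions \(f\), the claim follows. Fix such a \(y\).

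{\em Step 3: the selection.}
Let \(i \in I_\xi\). Starting from the empty node, we extend in rounds. Round \(m\) starts at a node of index at most \(a_m\). Put \(p = p_m(i)\).
Apply (a) with \(n = \varphi^p(a_m)\), and call the resulting free integer \(k_m(i)\). Then apply (b) with \(k = k_m(i)\) and \(n = \varphi^p(c_m)\).
This is allowed because \(\varphi^{p+1}(a_m) \leq a_m' \leq c_m\), and it ends at a node of index at most \(a_{m+1}\).

The nodes determine a point \(x \in P_i\). Put \((\gamma_i, \mu_i) = (\gamma^x, \mu^x)\). For every \(m\), with \(p = p_m(i)\), we have
\begin{gather}
a_m \leq k_m(i) \leq \varphi^{p+1}(a_m) \leq a_m', \qquad \gamma_i(k_m(i)) > \varphi^p(c_m) \geq c_m, \label{E3} \\
\mu_i(l) \leq \varphi^{p+1}(a) \quad \text{whenever } a \in \{a_m, c_m\} \text{ and } l \leq \varphi^p(a). \label{E4}
\end{gather}
As \(a_m \geq m\), we may take \(h_\xi(m) = a_{m+1}\).

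To verify the conclusion, let \(j \in I_\xi\) with \(q = p_m(j) \neq p\), and write \(k = k_m(i)\).
If \(q > p\), then \(k \leq \varphi^q(a_m)\), and \eqref{E4} for \(j\) gives \(\mu_j(k) \leq \varphi^{q+1}(a_m) \leq c_m\).
If \(q < p\), then \(k \leq c_m\), and \eqref{E4} gives \(\mu_j(k) \leq \varphi^{q+1}(c_m) \leq \varphi^p(c_m)\).
In both cases \(\mu_j(k) < \gamma_i(k)\) by \eqref{E3}. Thus the members of \(J \cap I_\xi\) satisfy the required inequality at \(k_m(i)\) for all large \(m\).

The functions \(\mu_j\) with \(j \in J \setminus I_\xi\) lie below a single \(f\) as in \eqref{E2}. For infinitely many \(m\) we have
\(f(k_m(i)) \leq f(a_m') \leq c_m < \gamma_i(k_m(i))\). Since \(k_m(i) \to \infty\), the proof is complete.
\end{proof}

From now on \(Z = \ell_1(\mathcal{T}) \oplus_1 L_1\). Elements of \(Z^* = \ell_\infty(\mathcal{T}) \oplus_\infty L_\infty\) are written \((t,s)\).
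\begin{Def} \label{D1}
Let \(\theta > 0\). A \(w^*\)-compact set \(M \subset Z^*\) is \(\theta\)-separating if for every clopen \(U \subset \Omega\) there are \((t,s) \in M\) and
\(r \in \mathbb{R}\) with \(s \geq r + \theta\) on \(U\) and \(s \leq r\) off \(U\).
\end{Def}
Let \(G(k,m) = \{\omega \in \Omega : \omega(l) = 1 \text{ for } m \leq l < m+k\}\), a set of measure \(2^{-k}\), and let \(\lambda_{k,m}\) be the normalized
restriction of \(\lambda\) to it. Then \(\lambda_{k,m} \leq 2^k \lambda\), and \(\lambda_{k,m} = \lambda\) on \(\mathcal{F}_m\).

For a non-empty \(w^*\)-compact \(M \subset Z^*\) and \(\theta > 0\), let \(R(M,\theta)\) be the set of all \((\gamma, \mu) \in \N^\N \times \N^\N\) that have a {\em witness}.
By this we mean a point \((t,s) \in E(M)\), a function \(\bar{s} \in L_\infty\) with \(\|\bar{s}\| \leq \|s\|\), a rational \(r\), and a set \(N \subset \Omega\) of positive measure, such that:
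\begin{itemize}
\item[(i)] \(s \geq r + \theta\) and \(\bar{s} \leq r\) on \(N\).
\item[(ii)] The set \(A = \{k : \gamma(k) > 0\}\) is infinite, \(\gamma(k) > k\) for \(k \in A\), and
\(\lim_{k \in A} \int_U s \, d\lambda_{k,\gamma(k)} = \int_U \bar{s} \, d\lambda\) for every clopen \(U\).
\item[(iii)] For every \(k\) there is \(V \in \mathcal{F}_{\mu(k)}\) with \(\lambda(N \triangle V) \leq 4^{-k}\).
\end{itemize}
Here \(\bar{s}\) ranges in a ball of \((L_\infty, w^*)\) and \(N\) in the measure algebra, and both are Polish spaces. Conditions (i)--(iii) are Borel.
For (i), test the inequalities by integrating over the sets \(N \cap U\) with \(U\) clopen. Since \(E(M)\) is analytic, so is \(R(M,\theta)\).
\begin{Lem} \label{L4}
If \(M\) is \(\theta'\)-separating and \(0 < \theta < \theta'\), then the first projection of \(R(M,\theta)\) is unbounded.
\end{Lem}
\begin{proof}
Let \(\kappa\) bound the norms of the elements of \(M\), and fix \(k_0 \geq 2\) with \(c := \theta' - 2^{2-k_0}\kappa > \theta\).
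Given \(f \in \N^\N\), put
\[ m_k = f(k) + k + 1, \quad G_k = G(k,m_k), \quad v_k = (0, 1 - 2^k \chi_{G_k}) \in 2B_Z. \]
For \(j \geq k_0\), apply Definition \ref{D1} to the complement of \(\bigcup_{k=k_0}^j G_k\). This union has measure at most \(2^{1-k_0}\).
The resulting \((t,s)\) and \(r\) satisfy \(r + \theta' \leq \kappa\). Hence \(\int s \, d\lambda \geq r + c\), while \(\int s \, d\lambda_{k,m_k} \leq r\) for \(k_0 \leq k \leq j\).
Taking a cluster point as \(j \to \infty\), we get an element of \(M\) that is at least \(c\) at every \(v_k\) with \(k \geq k_0\).

By Lemma \ref{L2}(2), there are \((t,s) \in E(M)\) and an infinite set \(A\) with
\[ \lim_{k \in A} \Bigl( \int s \, d\lambda - \int s \, d\lambda_{k,m_k} \Bigr) > \theta. \]
Shrinking \(A\), we may suppose that \(\lim_{k \in A} \int_U s \, d\lambda_{k,m_k}\) exists for every clopen \(U\). Its modulus is at most \(\|s\| \lambda(U)\), so it equals
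\(\int_U \bar{s} \, d\lambda\) for a fixed \(\bar{s}\) with \(\|\bar{s}\| \leq \|s\|\). Since \(\int (s - \bar{s}) \, d\lambda > \theta\), the set
\(N = \{s \geq r + \theta, \ \bar{s} \leq r\}\) has positive measure for some rational \(r\).

Put \(\gamma(k) = m_k\) on \(A\) and \(\gamma(k) = 0\) elsewhere, and choose \(\mu\) to satisfy (iii). Then \((\gamma, \mu) \in R(M,\theta)\) and \(\gamma \not\leq^* f\).
\end{proof}
\begin{Lem} \label{L5}
Let \((t,s)\), \(\bar{s}\), \(r\), \(N\) be a witness for \((\gamma,\mu) \in R(M,\theta)\). Let \(O \subset \Omega\) be measurable with \(\lambda(O \cap N) > 0\).
Suppose there are an infinite \(A' \subset \{k : \gamma(k) > 0\}\) and sets \(O_k \in \mathcal{F}_{\gamma(k)}\) with \(\lim_{k \in A'} 2^k \lambda(O \triangle O_k) = 0\).
Then \(\operatorname{ess\,inf}_O s \leq r\).
\end{Lem}
\begin{proof}
Write \(\lambda_k = \lambda_{k,\gamma(k)}\) and take all limits along \(A'\). If \(V\) is clopen and \(k\) is large, then \(O_k \triangle V \in \mathcal{F}_{\gamma(k)}\), so
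\[ \lambda_k(O \triangle V) \leq 2^k \lambda(O \triangle O_k) + \lambda(O_k \triangle V) \longrightarrow \lambda(O \triangle V). \]
The last quantity can be made arbitrarily small by the choice of \(V\). Applying (ii) to \(V \cap U\), we deduce that for all clopen \(U\) and real \(c\),
\[ \int_{O \cap U} (s - c) \, d\lambda_k \longrightarrow \int_{O \cap U} (\bar{s} - c) \, d\lambda. \]
Thus \(s \geq c\) on \(O\) implies \(\bar{s} \geq c\) on \(O\). By (i), this forces \(c \leq r\).
\end{proof}
We can now construct the substitute for a selective ultrafilter.
\begin{Lem} \label{L6}
There is a positive operator \(Q \colon \ell_\infty(\mathcal{T}) \to L_\infty\), with \(Q\chi_{\mathcal{T}_\sigma} = \chi_{\Omega_\sigma}\) for all \(\sigma \in \mathcal{T}\)
(in particular \(Q1 = 1\)), such that for every \(\theta > 0\) and every \(\theta\)-separating set \(M\),
\[ \sup_{(t,s) \in E(M)} \|Qt - s\| \geq \theta/2. \]
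\end{Lem}
\begin{proof}
Let \(I\) be the set of pairs \(i = (M_i, \theta_i)\) such that \(\theta_i > 0\) and \(M_i\) is \(\theta'\)-separating for some \(\theta' > \theta_i\).
As \(Z\) is separable, \(|I| \leq \mathfrak{c}\). By Lemma \ref{L4}, we can apply Lemma \ref{L3} to the sets \(R(M_i,\theta_i)\).
We obtain a well-ordering of \(I\) and pairs \((\gamma_i,\mu_i)\), with witnesses \((t_i,s_i)\), \(\bar{s}_i\), \(r_i\), \(N_i\).
It is enough to achieve \(\|Qt_i - s_i\| \geq \theta_i/2\) for all \(i\).

Let \(\mathcal{B}_i\) be the algebra generated by the clopen sets and the sets \(N_j\) with \(j\) preceding \(i\). We claim that
\begin{equation} \label{E5}
O \in \mathcal{B}_i, \quad \lambda(O \cap N_i) > 0 \quad \Longrightarrow \quad \operatorname{ess\,inf}_O s_i \leq r_i.
\end{equation}
If \(O\) is clopen, Lemma \ref{L5} applies directly. Otherwise \(O\) is a Boolean combination of clopen sets and of sets \(N_j\), \(j \in J\), with \(J\) finite and non-empty.
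For infinitely many \(k\) we have \(\gamma_i(k) > \max_{j \in J} \mu_j(k)\). For such \(k\), if large enough, (iii) yields \(O_k \in \mathcal{F}_{\gamma_i(k)}\) with
\(\lambda(O \triangle O_k) \leq |J| 4^{-k}\). Again Lemma \ref{L5} applies, and \eqref{E5} is proved.

Consider families of pairs \((D,O)\), where \(D \subset \mathcal{T}\) and \(O \subset \Omega\) is measurable. Call such a family {\em consistent} if, for finitely many
of its members \((D_l,O_l)\), the inequality \(\lambda(\bigcap_l O_l) > 0\) implies \(\bigcap_l D_l \neq \emptyset\). The family
\(\{(\mathcal{T}_\sigma, \Omega_\sigma) : \sigma \in \mathcal{T}\}\) is consistent. We enlarge it by recursion along \(I\). At stage \(i\), put
\[ D_i = \{\tau \in \mathcal{T} : t_i(\tau) \leq r_i + \theta_i/2\}, \]
and add the pair \((D_i, N_i)\) if consistency is preserved. Otherwise add nothing. The final family \(\Phi\) is consistent.

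Let \(\Sigma\) be the Stone space of the measure algebra. It is extremally disconnected, and \(L_\infty = C(\Sigma)\). The set
\[ \{(p,q) \in \Sigma \times \beta\mathcal{T} : \ O \in p \Rightarrow D \in q, \text{ for all } (D,O) \in \Phi\} \]
is closed, and by consistency it projects onto \(\Sigma\). By Gleason's theorem it contains the graph of a continuous map \(\pi \colon \Sigma \to \beta\mathcal{T}\).
Identify \(\ell_\infty(\mathcal{T})\) with \(C(\beta\mathcal{T})\) and put \(Qt = t \circ \pi\). This is a unital algebra homomorphism, and
\(Q\chi_D \geq \chi_O\) for all \((D,O) \in \Phi\). For each length \(m\), the sets \(\mathcal{T}_\sigma\) with \(|\sigma| = m\) are disjoint and the sets \(\Omega_\sigma\) partition \(\Omega\).
Hence \(Q\chi_{\mathcal{T}_\sigma} = \chi_{\Omega_\sigma}\).

Fix \(i\). If \((D_i,N_i)\) was added, then \(Qt_i \leq r_i + \theta_i/2\) on \(N_i\), where \(s_i \geq r_i + \theta_i\).
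If it was not, there are finitely many pairs present before stage \(i\) whose coordinate-wise intersection \((D,O)\) satisfies
\(\lambda(O \cap N_i) > 0\) and \(D \cap D_i = \emptyset\). Then \(Qt_i \geq r_i + \theta_i/2\) on \(O\). But \(O \in \mathcal{B}_i\), so
\(\operatorname{ess\,inf}_O s_i \leq r_i\) by \eqref{E5}. In either case \(\|Qt_i - s_i\| \geq \theta_i/2\).
\end{proof}
It remains to produce a separating set from \(K\). This is where we use the method of \cite{HJ} and \cite{Pf1}.
\begin{Lem} \label{L7}
If \(0 < \delta' < d - 3\ve\), there is a family \((u_\tau^*)_{\tau \in \mathcal{T}}\) in \(B_{X^*}\) with the following property.
For every \(m \geq 1\) and \(D \subset \{0,1\}^m\), there are \(b \in B\) and \(r \in \mathbb{R}\) such that, whenever \(\sigma \in \{0,1\}^m\) and \(\tau \in \mathcal{T}_\sigma\),
\[ u_\tau^*(x_b) \geq r + \delta' \ \text{ if } \sigma \in D, \qquad u_\tau^*(x_b) \leq r \ \text{ if } \sigma \notin D. \]
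\end{Lem}
\begin{proof}
Take \((x_n^*)\), \(z_0\) and \(L\) from Lemma \ref{L1}. For sequences \(\mathbf{g} = (g_n)\) and \(\mathbf{y} = (y_n)\) in \(X^*\), write \(\mathbf{g} \ll \mathbf{y}\)
if, for every \(m\), all but finitely many \(g_n\) lie in \(\co\{y_j : j \geq m\}\). This relation is transitive. Let \(\mathcal{S}\) be the set of sequences
\(\mathbf{g} \ll (x_n^*)\) with terms in \(\co\{x_n^* : n \in \N\}\). For \(\mathbf{g} \in \mathcal{S}\) put
\[ \delta(\mathbf{g}) = \sup_{b \in B} \bigl( \limsup_n g_n(x_b) - \liminf_n g_n(x_b) \bigr). \]
This is finite, and \(\mathbf{g} \ll \mathbf{y}\) implies \(\delta(\mathbf{g}) \leq \delta(\mathbf{y})\).

We first show that \(\delta(\mathbf{g}) \geq d - 3\ve\) for all \(\mathbf{g} \in \mathcal{S}\). Let \(h\) be a \(w^*\)-cluster point of \(\mathbf{g}\), so that \(h \in L\).
Lemma \ref{L1} and Simons's inequality give
\[ \sup_{b \in B} \limsup_n b(g_n - h) \geq d - \ve. \]
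Replacing \(b\) by \(x_b\) costs at most \(2\ve\), and \(h(x_b) \geq \liminf_n g_n(x_b)\). The assertion follows.

Next we stabilize \(\delta\). Starting from \(\mathbf{y}^0 = (x_n^*)\), choose \(\mathbf{y}^{k+1} \ll \mathbf{y}^k\) in \(\mathcal{S}\) such that
\(\delta(\mathbf{y}^{k+1}) < \delta(\mathbf{g}) + 2^{-k}\) for all \(\mathbf{g} \ll \mathbf{y}^k\) in \(\mathcal{S}\).
Let \(y_n\) be a term of \(\mathbf{y}^n\) that lies in \(\co\{y_j^k : j \geq n\}\) for all \(k \leq n\). Then \(\mathbf{y} = (y_n)\) satisfies \(\mathbf{y} \ll \mathbf{y}^k\) for every \(k\).
Hence \(\delta(\mathbf{g})\) has the same value \(\delta > \delta'\) for all \(\mathbf{g} \ll \mathbf{y}\) in \(\mathcal{S}\), including \(\mathbf{y}\) itself.

We claim that for any \(A_1, \dots, A_k \in [\N]\) there are \(b \in B\) and \(r \in \mathbb{R}\) such that each \(A_i\) contains infinitely many \(j\) with
\(y_j(x_b) > r + \delta'\) and infinitely many \(j\) with \(y_j(x_b) < r\).
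Fix \(\eta > 0\) with \((2k+1)\eta < \delta - \delta'\). Let \(j_i(n)\) be the \(n\)-th element of \(A_i\), and put \(g_n = \frac{1}{k} \sum_{i} y_{j_i(n)}\).
Then \(\mathbf{g} \ll \mathbf{y}\), so some \(b \in B\) satisfies
\[ \limsup_n g_n(x_b) - \liminf_n g_n(x_b) > \delta - \eta. \]
Let \(a^+\) and \(a^-\) be the upper and lower limits of \(y_j(x_b)\). Then \(\delta - \eta < a^+ - a^- \leq \delta\), and consequently
\(\limsup_n g_n(x_b) > a^+ - \eta\) and \(\liminf_n g_n(x_b) < a^- + \eta\). Since \(g_n\) is an average of \(k\) terms, for every \(i\) we get
\[ \limsup_{j \in A_i} y_j(x_b) > a^+ - k\eta, \qquad \liminf_{j \in A_i} y_j(x_b) < a^- + k\eta. \]
The claim holds with \(r = a^- + k\eta\).

Finally, we define \(A_\sigma \in [\N]\), \(\sigma \in \mathcal{T}\), level by level, with \(A_\emptyset = \N\). At level \(m\), first give each \(\sigma\) the set of its immediate predecessor.
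Then consider the subsets \(D \subset \{0,1\}^m\) one at a time. For each, use the claim to find \(b\) and \(r\), and shrink the current sets so that
\(y_j(x_b) > r + \delta'\) on \(A_\sigma\) for \(\sigma \in D\), and \(y_j(x_b) < r\) on \(A_\sigma\) for \(\sigma \notin D\).
The functionals \(u_\tau^* = y_{\min A_\tau}\) are as required.
\end{proof}
\begin{proof}[Proof of Theorem \ref{BTh}]
We must show that \(d \leq 9\ve\). Otherwise choose \(\delta'\) with \(6\ve < \delta' < d - 3\ve\). Take \((u_\tau^*)\) from Lemma \ref{L7} and \(Q\) from Lemma \ref{L6}.
Define \(W \colon X \to \ell_\infty(\mathcal{T})\) and \(S \colon Z \to X^*\) by
\[ Wx = (u_\tau^*(x))_{\tau \in \mathcal{T}}, \qquad S(a,f)(x) = \sum_\tau a_\tau u_\tau^*(x) + \int f \cdot QWx \, d\lambda. \]
Then \(\|S\| \leq 1\), and \(S^*x = (Wx, QWx)\) for \(x \in X\). So if \(b \in B\) and \(S^*b = (t,s)\), we have
\begin{equation} \label{E6}
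\|t - Wx_b\| \leq \ve, \quad \|s - QWx_b\| \leq \ve, \quad \text{and hence} \quad \|Qt - s\| \leq 2\ve.
\end{equation}
Every clopen set has the form \(U = \bigcup_{\sigma \in D} \Omega_\sigma\) with \(D \subset \{0,1\}^m\). Take \(b\) and \(r\) for this \(D\) from Lemma \ref{L7}.
Since \(Q\) is positive and \(Q\chi_{\mathcal{T}_\sigma} = \chi_{\Omega_\sigma}\), we have \(QWx_b \geq r + \delta'\) on \(U\) and \(QWx_b \leq r\) off \(U\).
By \eqref{E6}, the set \(M = S^*K\) is therefore \((\delta' - 2\ve)\)-separating.

As \(\delta' - 2\ve > 4\ve\), Lemma \ref{L6} provides \((t,s) \in E(M)\) with \(\|Qt - s\| > 2\ve\). But \(S^*B\) is a boundary of \(M\), so it contains \(E(M)\).
This contradicts \eqref{E6}.
\end{proof}
\begin{proof}[Proof of Theorem \ref{MTh}]
Put \(K = T^*B_{Y^*}\) and \(B = \{\zeta T^*y^* : y^* \in F, \ |\zeta| = 1\}\). In the complex case, identify \(X^*\) and \(X^{**}\) with the real dual and bidual of \(X\)
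by taking real parts. The maximum of \(x^*\) over \(K\) is \(\|Tx^*\|\), and by assumption it is attained on \(B\).
Since \(\dd(B,X) = \dd(T^*F,X)\), Theorem \ref{BTh} with \(C = X\) gives the result.
\end{proof}
\begin{Cor}[A quantitative James theorem in the bidual]
Let \(K \subset X^{**}\) be convex and \(w^*\)-compact, and let \(0 \leq c < \dd(K,X)/9\). Then there is \(x^* \in X^*\) such that every point at which \(x^*\)
attains its maximum over \(K\) has distance greater than \(c\) from \(X\).
\end{Cor}
\begin{proof}
Otherwise \(\{b \in K : \dist(b,X) \leq c\}\) would be a boundary of \(K\), contrary to Theorem \ref{BTh}.
\end{proof}

\section{Lower bounds} \label{S3}
Write \(\N^* = \beta\N \setminus \N\). Closures of subsets of \(\N\) are taken in \(\beta\N\).
\begin{Def} \label{D2}
A Radon probability \(\nu\) on \(\N^*\) is \(\eta\)-evasive if there are clopen sets \(V_n \subset \Omega\) with \(\lambda(V_n) \geq 1 - \eta\) such that, for every
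\(\omega \in \Omega\), the closure of \(A_\omega = \{n : \omega \in V_n\}\) is \(\nu\)-null. It is evasive if it is \(\eta\)-evasive for every \(\eta > 0\).
\end{Def}
For each \(0 < \eta < 1\) some point mass is \(\eta\)-evasive (cf. \cite{So}). Indeed, let \((V_n)\) list all clopen sets of measure at least \(1 - \eta\).
No finite union of the sets \(A_\omega\) is cofinite, so some \(q \in \N^*\) contains none of them.

For \(q \in \N^*\), let \(X_q = \{x \in C(\beta\N) : x(q) = 0\}\). Let \((\nu_i)\) be a maximal family of mutually singular Radon probabilities on \(\N^*\) vanishing on \(\{q\}\). Then
\[ X_q^* = \ell_1 \oplus_1 \Bigl( \sum_i L_1(\nu_i) \Bigr)_{1}, \qquad X_q^{**} = \ell_\infty \oplus_\infty \Bigl( \sum_i L_\infty(\nu_i) \Bigr)_{\infty}. \]
Since the elements of \(X_q\) tend to zero along \(q\),
\begin{equation} \label{E7}
\dist \bigl( (t,(s_i)), X_q \bigr) \geq \inf_n t(n).
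\end{equation}
The first example below is a variant of those in \cite{Gr} and \cite{GHM}. We include it because the second is built on it.
\begin{proof}[Proof of Theorem \ref{CTh}]
The upper bounds for Theorem \ref{BTh} are Lemma \ref{L0} and Corollary \ref{C1}. They pass to Theorem \ref{MTh} by the proof given above, in which \(B\) is
\(w^*\)-compact if \(F\) is. Lower bounds for Theorem \ref{BTh} with \(C = X\) also pass to Theorem \ref{MTh}: take \(Y = C(K)\), let \(T\) be restriction to \(K\), and let \(F\) be
the set of point masses on \(B\). Then \(T^*F = B\) and \(T^*B_{Y^*} \supset \wco K\). So only two examples are needed. Fix \(0 < \eta < 1\).

{\em The bound \(3\).}
Choose \(q\) whose point mass is \(\eta\)-evasive, with corresponding sets \(A_\omega\). The map \(\omega \mapsto (1 + 2\chi_{A_\omega}, (1)_i) \in X_q^{**}\) is \(w^*\)-continuous.
Let \(B = K\) be its range. Its value at \(\omega\) lies within \(1\) of \(2\chi_{\overline{A_\omega}} \in X_q\). Its \(w^*\)-integral with respect to \(\lambda\) belongs to \(\wco K\)
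and, by \eqref{E7}, has distance at least \(3 - 2\eta\) from \(X_q\). Letting \(\eta \to 0\) completes the proof of (1) and (2).

{\em The bound \(5\).}
Assume that every Radon probability on \(\N^*\) is evasive. By Kunen's theorem \cite{K}, there is \(q \in \N^*\) that is not in the closure of any ccc subset of
\(\N^* \setminus \{q\}\). In particular, every Radon measure on \(\N^*\) vanishing on \(\{q\}\) vanishes on a neighborhood of \(q\).

Take sets \(A_\omega\) showing that the point mass at \(q\) is \(\eta\)-evasive, and let \(\mathcal{A}\) be the family of all their subsets. For \(k \geq 1\), define
\(\mathcal{A}_{i,k}\) in the same way from the \(2^{-k}\)-evasiveness of \(\nu_i\). These families are compact in \(\{0,1\}^\N\).
Averaging over \(\omega\) shows that, for every \(a \in \ell_1\), some \(A' \in \mathcal{A}_{i,k}\) satisfies \(\sum_{n \notin A'} |a_n| \leq 2^{-k}\|a\|\).

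Put \(\phi_i(A) = \sup\{1/k : A \in \mathcal{A}_{i,k}\}\), with \(\sup \emptyset = 0\). The function \(\phi_i\) is upper semicontinuous and does not decrease when \(A\) shrinks.
Moreover, \(\phi_i(A) > 0\) implies \(\nu_i(\overline{A}) = 0\). By semicontinuity, the set
\[ K = \bigl\{ (1 + 4\chi_A, (s_i)) : \ A \in \mathcal{A}, \ 1 - \eta\phi_i(A) \leq s_i \leq 3 \text{ for all } i \bigr\} \]
is \(w^*\)-compact. As in the first example, \(\dd(\wco K, X_q) \geq 5 - 4\eta\). It suffices to show that the points of \(K\) within \(1 + \eta\) of \(X_q\) form a boundary.

Let \(u = (a,(f_i)) \in X_q^*\). For fixed \(A\), the value of \(u\) is largest when \(s_i = 3\) on \(\{f_i > 0\}\) and \(s_i = 1 - \eta\phi_i(A)\) on \(\{f_i < 0\}\).
Up to a constant independent of \(A\), this largest value is
\[ 4\sum_{n \in A} a_n + \eta \sum_i \|f_i^-\| \phi_i(A). \]
Choose \(A \in \mathcal{A}\) maximizing it. Suppose that \(f_i^- \neq 0\) and \(\phi_i(A) = 0\) for some \(i\). Replacing \(A\) by \(A \cap A'\), with \(A' \in \mathcal{A}_{i,k}\) as above,
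would increase the value by at least \(\eta\|f_i^-\|/k - 2^{2-k}\|a\|\), which is positive for large \(k\). Hence \(\nu_i(\overline{A}) = 0\) whenever \(f_i^- \neq 0\).

Choose a clopen neighborhood \(V \subset \beta\N\) of \(q\) that misses \(\overline{A}\) and is null for \(\sum_i |f_i| \nu_i\). Let \(x \in X_q\) equal \(4\) on \(\overline{A}\), \(0\) on \(V\),
and \(2\) elsewhere. On the remaining set \(\{f_i = 0\}\), put \(s_i = 1\) on \(V\) and \(s_i = 3\) off \(V\). The point \(b = (1 + 4\chi_A, (s_i))\) maximizes \(u\) over \(K\).
Almost everywhere, \(x \in \{2,4\}\) on \(\{f_i > 0\}\) and \(x = 2\) on \(\{f_i < 0\}\). It follows that \(\|b - x\| \leq 1 + \eta\).
The constant is thus at least \((5 - 4\eta)/(1 + \eta)\), and (3) follows.
\end{proof}
\begin{remark} \label{R1}
The hypothesis of Theorem \ref{CTh}(3) follows from the conjunction of two statements.

The first is the Filter Dichotomy: every filter on \(\N\) containing the cofinite sets has a finite-to-one image that is either the cofinite filter or an ultrafilter.
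The second is that for every free ultrafilter \(q\) and every proper \(F_\sigma\) ideal \(\mathcal{I}\) containing the finite sets, there is \(g \colon \N \to \N\)
with \(g^{-1}(A) \notin q\) for all \(A \in \mathcal{I}\).

To see this, apply the first statement to the filter \(\{A : \nu(\overline{A}) = 1\}\), as in \cite{La}. An uncountable almost disjoint family excludes the cofinite alternative,
so some finite-to-one \(f\) maps this filter onto an ultrafilter \(q\). Apply the second statement to the ideal generated by the finite sets and the sets \(A_\omega\) described after
Definition \ref{D2}. Then the sequence \((V_{g(f(n))})\) shows that \(\nu\) is \(\eta\)-evasive.

The first statement is consistent with ZFC by \cite{BL}, and the second by \cite{Ca}. We have not verified that they are jointly consistent. If they are, then the validity
of Theorems \ref{MTh} and \ref{BTh} with the constant \(3\) is independent of ZFC.
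\end{remark}

\end{document}
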